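\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\NN}{\mathrm{N}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SL}{SL}

\title{Integer group determinants of affine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ostergaard and Pinner gave a necessary condition for an integer to be a group determinant of the affine group of the field with $q$ elements. We prove that this condition is sufficient for every prime $q$, but that it is not sufficient for $q=16$ nor, given any $k\ge2$, for infinitely many $k$-th powers of primes. The first assertion is a special case of a description of the integer group determinants of all Frobenius groups with cyclic kernel.
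\end{abstract}

\section{Introduction and statement of main results}

In 1977 Taussky-Todd asked which integers occur as values of the group determinant of a given finite group at integer arguments. For cyclic groups this is the question of which integers are determinants of integral circulant matrices, and it was answered for groups of prime order by Laquer \cite{Laq} and Newman \cite{New}. Solutions have since been found for all groups of order at most $15$ \cite{PS,PP} and for some infinite families, such as the dihedral groups of order twice a prime \cite{BP}. These solutions rest on explicit elements of the group ring that realise each possible value, and such elements become hard to find once the group has irreducible representations of large degree.

To be precise, let $G$ be a finite group and $R$ a commutative ring. For $x=\sum_g x_g g$ in $R[G]$ we write
\[
\Theta_G(x):=\det(x_{gh^{-1}})_{g,h\in G}
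\]
for the determinant of left multiplication by $x$. The problem is then to describe the multiplicatively closed set $\cS(G):=\Theta_G(\Z[G])$.

This note concerns the groups $\Aff(q):=\F_q\rtimes\F_q^\times$, also denoted $\mathrm{GA}(1,q)$, which have an irreducible representation of degree $q-1$. Let $C_n$ be the cyclic group of order $n$ and put
\[
\cT(q):=\{A\cdot B^{q-1}\mid A\in\cS(C_{q-1}),\ B\in\Z,\ B\equiv A \bmod q\}.
\]
Bautista Serrano, Paudel and Pinner \cite{BPP} for prime $q$, and Ostergaard and Pinner \cite{OP} in general, have shown that
\begin{equation}\label{inclusion}
\cS(\Aff(q))\subseteq\cT(q).
\end{equation}
They prove that equality holds for $q=5,7,11,23$ \cite{BPP}, and for $q=9$, $q=27$ and $q=2^k$ with $2^k-1$ prime \cite{OP}. This leaves open the question of whether (\ref{inclusion}) is always an equality, even for prime $q$. We shall see that the answer is positive for primes and negative in general.

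The positive answer holds for a wider class of groups. Recall that a semidirect product $V\rtimes H$ of non-trivial finite groups is a `Frobenius group' with kernel $V$ if no non-trivial element of $H$ fixes a non-trivial element of $V$. We write $\varepsilon$ for the augmentation map of a group ring.

\begin{thm}\label{thm1}
The following claims hold.
\begin{enumerate}[label=(\alph*)]
\item If $G=V\rtimes H$ is a Frobenius group with cyclic kernel $V$, then
\[
\cS(G)=\{\Theta_V(\delta)\mid \delta\in\Z[V]^H,\ \varepsilon(\delta)\in\cS(H)\}.
\]
In particular, $\cS(\Aff(p))=\cT(p)$ for every prime number $p$.
\item For every prime power $q$, each element of $\cT(q)$ that is prime to $q$ belongs to $\cS(\Aff(q))$.
\end{enumerate}
\end{thm}

The proof is given in \S\,\ref{sec3}. It replaces the search for explicit elements by strong approximation, used as in Eichler's theorem on reduced norms \cite{Eic}, and a computation in $p$-adic group rings. A related use of reduced norms for metacyclic groups is the calculation of their class groups by Galovich, Reiner and Ullom \cite{GRU}.

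\begin{ex}
Let $p$ be a prime, let $n>1$ divide $p-1$, and let $C_n$ act faithfully on $C_p$. Write $\zeta_d$ for a primitive $d$-th root of unity, $E$ for the subfield of index $n$ of $\Q(\zeta_p)$, and $\mathfrak p$ for the prime of $E$ above $p$. Then $\Z[C_p]^{C_n}$ is the ring of pairs $(A,\beta)\in\Z\times\cO_E$ with $\beta\equiv A\bmod\mathfrak p$, so that
\[
\cS(C_p\rtimes C_n)=\{A\cdot\NN_{E/\Q}(\beta)^n\mid A\in\cS(C_n),\ \beta\in\cO_E,\ \beta\equiv A\bmod\mathfrak p\}.
\]
Some cases with $p\le 23$ were obtained in \cite{BPP}. If $n$ is prime, then $\cS(C_n)$ consists of the integers that are prime to $n$ or divisible by $n^2$ \cite{Laq,New}. The formula therefore solves Taussky-Todd's problem for all non-abelian groups whose order is a product of two primes.
\end{ex}

For proper prime powers a new obstruction appears.

\begin{thm}\label{thm2}
The inclusion (\ref{inclusion}) is strict in each of the following cases.
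\begin{enumerate}[label=(\roman*)]
\item $q=2^k$, where $k$ is divisible by $4$ and prime to $15$. In particular, $9\cdot2^{65}$ belongs to $\cT(16)$ but not to $\cS(\Aff(16))$.
\item $q=p^k$, where $k\ge2$ is arbitrary and $p$ belongs to an infinite set of primes depending on $k$.
\end{enumerate}
\end{thm}

The proof, in \S\,\ref{sec4}, plays two constraints against each other. Stickelberger's theorem shows that, unless $B\equiv A \bmod pq$, the circulant with determinant $A$ can vanish modulo $p$ only at a very special set of characters. On the other hand, for suitable $A$, a sign attached to units of cyclotomic fields forces every circulant with determinant $\pm A$ to vanish modulo $p$ outside such a set.

\begin{cor}
Let $k\ge1$. Then $\cS(\Aff(p^k))=\cT(p^k)$ holds for all primes $p$ if and only if $k=1$. The least $q$ for which (\ref{inclusion}) is strict is $16$.
\end{cor}

\begin{proof}
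This follows from Theorems \ref{thm1}\,(a) and \ref{thm2}, together with the cases $q=4,8,9$ that are settled in \cite{OP}.
\end{proof}

We do not determine all $q$ for which (\ref{inclusion}) is strict. By Theorem \ref{thm1}\,(b), every missing value is divisible by the characteristic of $\F_q$.

\section{Relative determinants}

Let $G=V\rtimes H$ with $V$ abelian, and let $R$ be a commutative ring. We write $\pr\colon R[G]\to R[H]$ for the projection and $\NN_X$ for the sum of the elements of a subgroup $X$. For $c\in R[V]$ and $h\in H$ we put $c^h:=h^{-1}ch$ and $\Tr(c):=\sum_{h\in H}c^h$. Note that $R[V]^H$ is central in $R[G]$.

The ring $R[G]$ is a free right $R[V]$-module with basis $H$, and we let $\Delta(x)\in R[V]$ be the determinant of left multiplication by $x$ on this module. The map $\Delta$ is multiplicative.

\begin{lem}\label{basic}
For $x\in R[G]$ and $c\in R[V]$ the following claims hold.
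\begin{enumerate}[label=(\alph*)]
\item $\Delta(x)$ belongs to $R[V]^H$.
\item $\Theta_G(x)=\Theta_V(\Delta(x))$ and $\varepsilon(\Delta(x))=\Theta_H(\pr x)$.
\item $\Delta(1+c\NN_H)=1+\Tr(c)$.
\end{enumerate}
\end{lem}

\begin{proof}
Right multiplication by $h\in H$ is a bijection of $R[G]$ that is semilinear for $c\mapsto c^h$ and commutes with left multiplication by $x$. This gives (a). The first formula in (b) is the transitivity of determinants, and the second follows by base change along $\varepsilon$. For (c), one has $c\NN_H\cdot h=\sum_{g\in H}g\,c^g$ for all $h\in H$. Hence all columns of the matrix of $c\NN_H$ are equal, and its trace is $\Tr(c)$.
\end{proof}

Suppose now that $G=\Aff(q)$, with $V=\F_q$ and $H=\F_q^\times$. Since $H$ is transitive on the non-trivial elements of $V$, one has $\Z[V]^H=\Z\oplus\Z\NN_V$. The elements of this ring are
\begin{equation}\label{delta}
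\delta(A,B):=B+\frac{A-B}{q}\,\NN_V\qquad(A,B\in\Z,\ B\equiv A\bmod q).
\end{equation}
The value of $\delta(A,B)$ is $A$ at the trivial character of $V$ and $B$ at all other characters. For $x\in\Z[G]$ we define $A(x)$ and $B(x)$ by $\Delta(x)=\delta(A(x),B(x))$. Lemma \ref{basic} then gives
\begin{equation}\label{AB}
\Theta_G(x)=A(x)B(x)^{q-1},\qquad A(x)=\Theta_H(\pr x),\qquad B(x)\equiv A(x)\bmod q .
\end{equation}

\begin{rk}
The relations (\ref{AB}) reprove the inclusion (\ref{inclusion}) of \cite{BPP,OP}. The fact that restricting reduced norms from $\Aff(q)$ to $\F_q$ leaves only two parameters is also used, in connection with the Rubin--Stark Conjecture, by Bullach and Mac\'ias Castillo \cite{BM}.
\end{rk}

\section{The proof of Theorem \ref{thm1}}\label{sec3}

In this section $G=V\rtimes H$ is a Frobenius group with abelian kernel, and $n:=|H|\ge2$. For $h\neq1$ the endomorphism $v\mapsto v^{-1}v^h$ of $V$ is injective, hence surjective. It follows that $H$ acts freely on the non-trivial characters of $V$.

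\subsection{A local--global principle}

For a prime $\ell$ we write $V_\ell$ for the Sylow $\ell$-subgroup of $V$, which is also a quotient of $V$.

\begin{prop}\label{locglob}
Let $a\in\Z[H]$ and $\delta\in\Z[V]^H$ satisfy $\varepsilon(\delta)=\Theta_H(a)$ and $\Theta_V(\delta)\ne0$. Suppose that, for each prime $\ell$ dividing $|V|$, there is $y_\ell\in\Z_\ell[V_\ell\rtimes H]$ such that $\pr y_\ell=a$ and $\Delta(y_\ell)$ is the image of $\delta$ in $\Z_\ell[V_\ell]$. Then there is $x\in\Z[G]$ with $\pr x=a$ and $\Delta(x)=\delta$.
\end{prop}

\begin{proof}
We first construct, for every prime $\ell$, an element $x_\ell\in\Z_\ell[G]$ with $\pr x_\ell=a$ and $\Delta(x_\ell)=\delta$. Put $y_\ell:=a$ if $V_\ell$ is trivial. Write $V=V_\ell\times W$ and $f:=1-|W|^{-1}\NN_W$. Then
\[
\Z_\ell[G]\cong\Z_\ell[V_\ell\rtimes H]\times\Z_\ell[G]f,
\]
and $\Delta$ respects this decomposition. After a finite unramified extension of scalars, $\Z_\ell[W]f$ becomes a product of copies of the base ring that are permuted freely by $H$. The map $\Tr$ from $\Z_\ell[W]f$ to its $H$-invariants is therefore surjective after this faithfully flat extension, and hence also before it. Choose $c\in\Z_\ell[W]f$ with $\Tr(c)=f$. By Lemma \ref{basic}\,(c), the element
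\[
x_\ell:=\big(y_\ell,\ f+(\delta-1)c\NN_H\big)
\]
has the required properties.

Now put $e:=1-|V|^{-1}\NN_V$, $L:=\Q[V]e$ and $E:=L^H$. Then $E$ is a product of number fields, and $L$ is a Galois $E$-algebra with group $H$ because $H$ acts freely on the non-trivial characters of $V$. The algebra $\Q[G]e$ is the crossed product of $L$ and $H$ with trivial cocycle. We may thus identify it with $\mathrm{End}_E(L)\cong\mathrm{M}_n(E)$. As $L$ is a maximal \'etale subalgebra, the $e$-component of $\Delta$ is the reduced norm, that is, the determinant on $\mathrm{M}_n(E)$.

The kernel $I$ of $\pr\colon\Z[G]\to\Z[H]$ is a full lattice in $\Q[G]e$. With $\mathbb A$ the ring of finite ad\`eles of $\Q$, the set
\[
U:=ae+I\otimes\widehat\Z
\]
is therefore open in $\mathrm{M}_n(E\otimes\mathbb A)$. It contains $(x_\ell e)_\ell$, which has determinant $\delta e$.

Since $\Theta_V(\delta)\ne0$, the element $\delta e$ is a unit of $E$, and we fix $y_0\in\mathrm{M}_n(E)$ with $\det y_0=\delta e$. Then $y_0^{-1}U$ meets $\SL_n(E\otimes\mathbb A)$ in a non-empty open set. By strong approximation \cite[Thm.~7.12]{PR}, the group $\SL_n(E)$ is dense in $\SL_n(E\otimes\mathbb A)$. Hence there is $y\in U\cap\mathrm{M}_n(E)$ with $\det y=\delta e$.

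The element $y-ae$ lies in $\Q[G]e\cap(I\otimes\widehat\Z)=I$, so $x:=a+(y-ae)$ belongs to $\Z[G]$ and satisfies $\pr x=a$. Finally, $\Delta(x)e=\det y=\delta e$ and $\varepsilon(\Delta(x))=\Theta_H(a)=\varepsilon(\delta)$, so that $\Delta(x)=\delta$.
\end{proof}

\subsection{The proof of claim (a)}

\begin{lem}\label{local}
Suppose that $V$ is a cyclic $p$-group. If $a\in\Z_p[H]$ and $\delta\in\Z_p[V]^H$ satisfy $\varepsilon(\delta)=\Theta_H(a)$, then there is $y\in\Z_p[G]$ with $\pr y=a$ and $\Delta(y)=\delta$.
\end{lem}

\begin{proof}
The group $H$ acts faithfully on the subgroup of order $p$ of $V$, and hence on $V/V^p$. Let $\kappa\colon H\to\Z_p^\times$ be the Teichm\"uller lift of the character that gives the action $v\mapsto hvh^{-1}$ on $V/V^p$. The characters of $H$ are then the $\kappa^i$ with $i\in\Z/n\Z$.

Let $v$ generate $V$, let $J=(v-1)$ be the augmentation ideal of the local ring $\Z_p[V]$, and let $\mathfrak m$ be its maximal ideal. The element
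\[
\lambda:=n^{-1}\sum_{h\in H}\kappa(h)^{-1}h(v-1)h^{-1}
\]
is congruent to $v-1$ modulo $\mathfrak mJ$, so it generates $J$. It also satisfies $h\lambda h^{-1}=\kappa(h)\lambda$. Iterating the equality $\Z_p[V]=\Z_p+\lambda\Z_p[V]$ gives
\[
J=\Z_p\lambda+\dots+\Z_p\lambda^{n-1}+\lambda^n\Z_p[V].
\]
Applying the projector $n^{-1}\Tr$, we obtain $J^H=\lambda^n\Z_p[V]^H$. We can therefore write
\[
\delta=\Theta_H(a)+(-1)^{n-1}c\lambda^n\qquad\text{with } c\in\Z_p[V]^H.
\]

Let $e_i\in\Z_p[H]$ be the idempotent of $\kappa^i$. The $e_i$ form a basis of $\Z_p[G]$ over $\Z_p[V]$, and $\lambda e_i=e_{i+1}\lambda$. Put $y:=a+\lambda(1+(c-1)e_0)$. Then $\pr y=a$, and
\[
ye_0=e_0\,\varepsilon(a)+e_1\,c\lambda,\qquad ye_i=e_i\,\kappa^i(a)+e_{i+1}\lambda\quad(i\ne0).
\]
Only the identity and one $n$-cycle contribute to the determinant of this matrix. Hence $\Delta(y)=\prod_i\kappa^i(a)+(-1)^{n-1}c\lambda^n=\delta$.
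\end{proof}

Let $V$ be cyclic. The inclusion `$\subseteq$' in claim (a) follows from Lemma \ref{basic}. Conversely, let $\delta\in\Z[V]^H$ satisfy $\varepsilon(\delta)=\Theta_H(a)$ for some $a\in\Z[H]$. As $0\in\cS(G)$, we may assume $\Theta_V(\delta)\ne0$. Lemma \ref{local}, applied to the groups $V_\ell\rtimes H$, verifies the hypothesis of Proposition \ref{locglob}. We obtain $x\in\Z[G]$ with $\Delta(x)=\delta$, and so $\Theta_G(x)=\Theta_V(\delta)$.

For an odd prime $p$, the equality $\cS(\Aff(p))=\cT(p)$ now follows from (\ref{delta}). For $p=2$ it is the identity $x^2-y^2=(x+y)(x-y)$. \qed

\subsection{The proof of claim (b)}

Let $G=\Aff(q)$ with $q=p^k$, where we may assume $q>2$. Let $A=\Theta_H(a)$ and $B\equiv A\bmod q$ be prime to $p$. Fix a non-trivial element $v$ of $V$ and put
\[
y:=a\Big(1+\frac{B-A}{qA}\,(1-v)\NN_H\Big)\in\Z_p[G].
\]
Then $\pr y=a$. Since $\Delta(a)=A$ and $\Tr(1-v)=q-\NN_V$, Lemma \ref{basic}\,(c) gives $\Delta(y)=\delta(A,B)$. Proposition \ref{locglob} now shows that $AB^{q-1}\in\cS(G)$. \qed

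\section{The proof of Theorem \ref{thm2}}\label{sec4}

From now on $q=p^k$, $n=q-1$ and $G=\Aff(q)=V\rtimes H$, so that $H\cong C_n$. If $\chi_d$ is a character of $H$ of order $d$, then for $a\in\Z[H]$ one has
\begin{equation}\label{norms}
\Theta_H(a)=\prod_\chi\chi(a)=\prod_{d\mid n}\NN_{\Q(\zeta_d)/\Q}(\chi_d(a)).
\end{equation}

\subsection{A congruence modulo $pq$}

\begin{lem}\label{gauss}
Let $x\in\Z[G]$ and $a=\pr x$. Suppose that $A(x)\ne0$, that $\ord_pA(x)$ is prime to $k$, and that $B(x)\not\equiv A(x)\bmod pq$. Then $\chi(a)$ is prime to $p$ for every character $\chi$ of $H$ with $\chi^{p-1}\ne1$.
\end{lem}

\begin{proof}
Fix a prime $\fP$ of $\Z[\zeta_{pn}]$ above $p$. Let $\cO$ be the localisation at $\fP$, with valuation normalised by $\ord(p)=1$, and put
\[
Z:=\{\chi\mid\chi(a)\in\fP\}.
\]
As $\fP$ is arbitrary, it suffices to show that $\chi\mapsto\chi^p$ fixes each element of $Z$. The field $\Q(\zeta_n)$ is unramified at $p$, and its Frobenius automorphism sends $\chi(a)$ to $\chi^p(a)$. Thus $\ord\chi(a)$ is an integer, and it is constant on the orbits of $\chi\mapsto\chi^p$. In particular $Z$ is a union of orbits, and we may assume $|Z|\ge2$.

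Fix a non-trivial character $\psi$ of $V$ and put $g(\mu):=\sum_{t\in\F_q^\times}\mu(t)\psi(t)$. The idempotents $e_\chi$ of $\cO[H]$ form a basis of $\cO[G]$ over $\cO[V]$. Applying $\psi$ to the matrix of $x$ in this basis gives a matrix $M$ over $\cO$ with $\det M=B(x)$. An element $h\in H$ has diagonal matrix with entries $\chi(h)$, while for $v\in V$ one has
\[
ve_\chi=\sum_{\chi'}e_{\chi'}\cdot\frac1n\sum_{h\in H}(\chi'\chi^{-1})(h)\,v^h .
\]
If $v$ is non-trivial, then $\psi$ sends the coefficient of $e_{\chi'}$ to a unit multiple of $g(\chi/\chi')$ for $\chi'\ne\chi$, and to $-1/n\equiv1\bmod q$ for $\chi'=\chi$. Consequently
\begin{equation}\label{entries}
M_{\chi\chi}\equiv\chi(a)\bmod q\cO,\qquad M_{\chi'\chi}\in g(\chi/\chi')\,\cO\quad(\chi'\ne\chi).
\end{equation}

We identify $c\in\frac1n\Z/\Z$ with the character $\tau^{-nc}$, where $\tau$ is the Teichm\"uller character at $\fP$. Stickelberger's theorem \cite[\S\,6.2]{Was} states that
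\[
\ord g(c)=\sum_{i=0}^{k-1}\langle p^ic\rangle,
\]
where $\langle\cdot\rangle$ denotes the fractional part. In the Leibniz expansion of $\det M$, a cycle $(c_1,\dots,c_s)$ with $s\ge2$ therefore contributes a factor of valuation at least $w_0+\dots+w_{k-1}$, where
\[
w_i:=\sum_{j\in\Z/s\Z}\langle p^i(c_j-c_{j+1})\rangle .
\]
Each $w_i$ is a positive integer that depends only on $i$ modulo $k$. In particular, this valuation is at least $k$.

Since $|Z|\ge2$, the congruences in (\ref{entries}) show that $\prod_\chi M_{\chi\chi}-A(x)$ has valuation greater than $k$. On the other hand $\ord(B(x)-A(x))=k$, by (\ref{AB}) and our hypothesis. Some non-identity permutation must thus contribute a term of valuation exactly $k$. This permutation has a single non-trivial cycle $(c_1,\dots,c_s)$, it fixes no element of $Z$, and all its $w_i$ are equal to $1$.

The equality $w_i=1$ says that the points $p^ic_1,\dots,p^ic_s$ are met in this order on going once round the circle $\mathbb R/\Z$ in the negative direction. Taking $i=0$ and $i=1$, we see that multiplication by $p$ preserves the cyclic order of $Z\subseteq\{c_1,\dots,c_s\}$. A permutation of a finite cyclically ordered set that preserves the order is a rotation, so all orbits in $Z$ have the same length. This length divides $k$. It also divides $\sum_{\chi\in Z}\ord\chi(a)=\ord_pA(x)$, and so it is equal to $1$.
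\end{proof}

\subsection{A sign obstruction}

In this subsection $\ell$ and $\ell'$ are distinct odd primes such that
\begin{equation}\label{hyp}
m:=\ell\ell'\ \text{ divides } n,\qquad \gcd(\ell-1,n)\le2 .
\end{equation}
We call a prime ideal of a cyclotomic field `symmetric' if it has a generator $\gamma$ with $\gamma\equiv\overline\gamma\bmod m$, where the bar denotes complex conjugation. Galois conjugates of symmetric ideals are symmetric. The next lemma extends the fact that $9\notin\cS(C_{15})$, which is due to Paudel and Pinner \cite{PP}.

\begin{lem}\label{sign}
Let $a\in\Z[H]$ satisfy $\ord_\ell\Theta_H(a)=2$ and $\ell'\nmid\Theta_H(a)$. Then there are $d\in\{\ell,\ell',m\}$ and a character $\chi$ of order $d$ or $2d$ such that $\chi(a)$ lies in a prime ideal of $\Z[\zeta_d]$ that is neither symmetric nor above $\ell$.
\end{lem}

\begin{proof}
Fix characters $\theta$ and $\theta'$ of orders $\ell$ and $\ell'$. Some character vanishes on $a$ modulo a prime of $\Z[\zeta_n]$ above $\ell$. Let $\mu$ be its prime-to-$\ell$ part, of order $d_0$ say. Then both $\mu(a)$ and $(\mu\theta)(a)$ lie in this prime. The factors of (\ref{norms}) indexed by $d_0$ and $d_0\ell$ are thus divisible by $\ell^f$, where $f$ is the order of $\ell$ modulo $d_0$. Hence $f=1$, and (\ref{hyp}) gives $d_0\le2$. The automorphism $h\mapsto\mu(h)h$ of $\Z[H]$ preserves $\Theta_H$ and multiplies all characters by $\mu$. We may therefore assume that $\mu=1$ and look for $\chi$ among $\theta$, $\theta'$ and $\theta\theta'$.

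Put $\alpha_\ell:=\theta(a)$, $\alpha_{\ell'}:=\theta'(a)$ and $\alpha_m:=(\theta\theta')(a)$. The factor $\ell^2$ of $\Theta_H(a)$ is accounted for by $\varepsilon(a)$ and $\alpha_\ell$. Thus $1-\zeta_\ell$ divides $\alpha_\ell$ exactly once, and $\alpha_{\ell'}$ and $\alpha_m$ are prime to $\ell$. If the claim is false, then
\[
\alpha_\ell=\eta_\ell\gamma_\ell(1-\zeta_\ell),\qquad\alpha_{\ell'}=\eta_{\ell'}\gamma_{\ell'},\qquad\alpha_m=\eta_m\gamma_m
\]
with $\eta_d\in\Z[\zeta_d]^\times$ and $\gamma_d\equiv\overline{\gamma_d}\bmod m$. Each quotient $\eta_d/\overline{\eta_d}$ is a root of unity in $\Q(\zeta_d)$, and for prime $d$ it is a power of $\zeta_d$ (see \cite[Prop.~1.5 and Lem.~1.6]{Was}). Moreover $(1-\zeta_\ell)/(1-\zeta_\ell^{-1})=-\zeta_\ell$. There is therefore a sign $s\in\{\pm1\}$ such that, modulo $m$,
\[
\alpha_\ell^m\equiv-\overline{\alpha_\ell}^{\,m},\qquad\alpha_{\ell'}^m\equiv\overline{\alpha_{\ell'}}^{\,m},\qquad\alpha_m^m\equiv s\,\overline{\alpha_m}^{\,m}.
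\]
The ideals $(1-\zeta_\ell)$ and $(1-\zeta_{\ell'})$ of $\Z[\zeta_m]$ contain $m$ and are stable under complex conjugation. Modulo the first, $\alpha_m$ is congruent to $\alpha_{\ell'}$ and invertible, so $s=1$. Modulo the second, $\alpha_m$ is congruent to $\alpha_\ell$ and invertible, so $s=-1$. This is a contradiction.
\end{proof}

\begin{prop}\label{missing}
Assume (\ref{hyp}), that $\ell'\nmid p-1$, and that the prime ideals of $\Z[\zeta_\ell]$ above $p$ are symmetric. Let $w$ be a squarefree positive integer prime to $pm$ such that, for $d\in\{\ell,\ell',m\}$, every prime ideal of $\Z[\zeta_d]$ whose norm divides $w$ is symmetric. Then
\[
\ell^2p^{k+1}w\cdot q^{n}\notin\cS(G).
\]
\end{prop}

\begin{proof}
Put $A_0:=\ell^2p^{k+1}w$. As $n\ge\max\{15,2^k-1\}$, we have $n>k+1\ge2$, and so $A_0$ is not divisible by the $n$-th power of any prime. Suppose that $A(x)B(x)^n=A_0q^n$ for some $x\in\Z[G]$, and put $a=\pr x$. Then $B(x)$ divides $q$, and hence $A_0$ divides $A(x)$. The congruence in (\ref{AB}) now shows that $q$ divides $B(x)$. Thus
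\[
B(x)=\pm q,\qquad A(x)=\pm A_0 .
\]
In particular $B(x)\not\equiv A(x)\bmod pq$, and $\ord_pA(x)=k+1$ is prime to $k$. Since $\ell'\nmid p-1$, Lemma \ref{gauss} shows that $\chi(a)$ is prime to $p$ whenever $\ell'$ divides the order of $\chi$.

Now let $d$, $\chi$ and the prime ideal $\mathfrak q$ be given by Lemma \ref{sign}. The norm of $\mathfrak q$ divides $A_0$ and is prime to $\ell$. It does not divide $w$, because $\mathfrak q$ is not symmetric. So $\mathfrak q$ lies above $p$, and the previous paragraph forces $d=\ell$. But then $\mathfrak q$ is symmetric by hypothesis, which is a contradiction.
\end{proof}

\subsection{The construction of circulants}

If the integer $A_0=\ell^2p^{k+1}w$ of Proposition \ref{missing} belongs to $\cS(C_n)$, then $A_0q^n$ belongs to $\cT(q)$ but not to $\cS(G)$. To arrange this we first work in $\Z[C_m]$, and then pass to $\Z[C_n]$ by means of the next lemma.

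We use Dirichlet's theorem in the following form. In a number field, every invertible residue class modulo a non-zero integer contains generators of infinitely many prime ideals of degree one. This holds because every ray class contains infinitely many such ideals.

\begin{lem}\label{lift}
Let $n=mr$ with $m\ge3$ and $\gcd(m,r)=1$, and let $b\in\Z[C_m]$ be such that $\Theta_{C_m}(b)$ is prime to $r$. Then there is a squarefree positive integer $u$, prime to any prescribed non-zero integer, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\Theta_{C_m}(b)\cdot u$ belongs to $\cS(C_n)$.
\item For $d\mid m$, each prime ideal of $\Z[\zeta_d]$ dividing $u$ has a generator congruent to $1$ modulo $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $C_n=C_m\times C_r$, and use the characters $\chi_d$ to embed $\Z[C_n]$ in $\mathfrak M:=\prod_{d\mid n}\Z[\zeta_d]$. Fourier inversion gives $n\mathfrak M\subseteq\Z[C_n]$. Choose $z\in\Z[C_n]$ with
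\[
z\equiv b\bmod r,\qquad z\equiv1+r^{-1}\NN_{C_r}(b-1)\bmod m .
\]
If $d\mid m$, then $\chi_d(z)$ is congruent modulo $n$ to $\alpha_d:=\chi_d(b)$.

If $d\nmid m$, then $\chi_d$ is non-trivial on $C_r$, so $\chi_d(z)\equiv1\bmod m$. Also $\chi_d(z)\equiv\chi_d(b)\bmod r$, and $\chi_d(b)$ is prime to $r$. The extension $K_d:=\Q(\zeta_d,\zeta_m)$ of $\Q(\zeta_d)$ is unramified at the primes dividing $r$, so its norm map is surjective on units modulo $r$. By Dirichlet's theorem there is a generator $\pi_d\equiv1\bmod m$ of a prime ideal of degree one of $K_d$ such that
\[
\alpha_d:=\NN_{K_d/\Q(\zeta_d)}(\pi_d)\equiv\chi_d(z)\bmod n .
\]
As $K_d$ is totally complex, $t_d:=\NN_{K_d/\Q}(\pi_d)$ is a prime number. We may take the $t_d$ to be distinct and as large as we please, and we let $u$ be their product.

The element $(\alpha_d)_{d\mid n}$ lies in $z+n\mathfrak M\subseteq\Z[C_n]$, and by (\ref{norms}) its determinant is $\Theta_{C_m}(b)u$. This proves (a). For $d'\mid m$, the prime ideals of $\Z[\zeta_{d'}]$ above $t_d$ are generated by the conjugates of $\NN_{K_d/\Q(\zeta_{d'})}(\pi_d)$. These are congruent to $1$ modulo $m$, which proves (b).
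\end{proof}

We also note that $p\in\cS(C_n)$. Indeed, if $h$ generates $C_n$, then the determinant of $1+h+\dots+h^{p-1}$ is $p\prod_{\chi\ne1}(1-\chi^p(h))/(1-\chi(h))=p$.

\subsection{The proof in case (i)}

We take $p=2$, $\ell=3$ and $\ell'=5$. The conditions on $k$ give $\gcd(n,15^2)=15$. Thus (\ref{hyp}) holds and $r=n/15$ is prime to $30$. The only prime of $\Z[\zeta_3]$ above $2$ is $(2)$, which is symmetric.

Let $h$ generate $C_{15}$ and put $b:=1+h+h^4$. Its values at $1$, $\zeta_3$ and $\zeta_5$ are $3$, $1+2\zeta_3$ and $1+\zeta_5+\zeta_5^{-1}$, of norms $3$, $3$ and $1$. Its value at $\zeta=\zeta_{15}$ is $1+\zeta^{10}\sigma$, where $\sigma:=\zeta^6+\zeta^{-6}$ is a unit with $\sigma^2=1-\sigma$. The product of this value and its complex conjugate is $1-\sigma+\sigma^2=2\sigma^2$, so the value has norm $16$. Hence
\[
\Theta_{C_{15}}(b)=9\cdot2^4 .
\]
Lemma \ref{lift} gives $9\cdot2^4u\in\cS(C_n)$ with $u$ prime to $30$, and therefore $9\cdot2^{k+1}u\in\cS(C_n)$. Proposition \ref{missing} with $w=u$ shows that $9\cdot2^{k+1}u\cdot q^n$ belongs to $\cT(q)\setminus\cS(G)$. For $q=16$ one can take $u=1$, and this integer is $9\cdot2^{65}$. \qed

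\subsection{The proof in case (ii)}

Fix $k\ge2$. Choose a prime $\ell'\equiv1\bmod2k$, and then a prime $\ell>\ell'$ that is a primitive root modulo $\ell'$ and satisfies $\ell\equiv-1\bmod4\cdot(k+1)!$. This is possible because $\ell'>k+1$. Every prime divisor $s$ of $(\ell-1)/2$ then exceeds $k+1$ and differs from $\ell'$.

Put $m=\ell\ell'$, and let $K$ be the field with $\Q(\zeta_\ell)\subseteq K\subseteq\Q(\zeta_m)$ and $[\Q(\zeta_m):K]=k$. The degree $\nu:=[K:\Q(\zeta_\ell)]=(\ell'-1)/k$ is even, and $k[K:\Q]=(\ell-1)(\ell'-1)$ is prime to $m$. The element $\varpi:=\zeta_\ell-\zeta_\ell^{-1}$ satisfies $\overline\varpi=-\varpi$ and $\NN_{\Q(\zeta_\ell)/\Q}(\varpi)=\ell$.

By Dirichlet's theorem there are infinitely many prime numbers of the form $p=\NN_{K/\Q}(\pi)$, where $\pi\in\cO_K$ has the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item $\pi\equiv1+\ell\bmod\ell^2$.
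\item $\pi\equiv\varpi(1+c\ell')\bmod\ell'^2$, with $c\in\{0,1\}$ chosen so that $\NN_{K/\Q}(\pi)^k\not\equiv1\bmod\ell'^2$.
\item $\NN_{K/\Q}(\pi)$ is a primitive root modulo each prime divisor $s$ of $(\ell-1)/2$.
\end{enumerate}
Here (P2) can be met because $\ell'\nmid k[K:\Q]$, and (P3) because $K$ is unramified at each $s$. We claim that (\ref{inclusion}) is strict for $q=p^k$.

By (P1), $\ell$ divides $n=p^k-1$ exactly once. By (P2), $p\equiv\ell^\nu\bmod\ell'$. So $p$ has order $k$ modulo $\ell'$, and $\ell'$ divides $n$ exactly once but does not divide $p-1$. By (P3) and the inequality $s-1>k$, no $s$ divides $n$. Thus (\ref{hyp}) holds. The prime ideals of $\Z[\zeta_\ell]$ above $p$ are generated by the conjugates of $\NN_{K/\Q(\zeta_\ell)}(\pi)$. This element is congruent to $1$ modulo $\ell$ and to the real number $\varpi^\nu$ modulo $\ell'$, so these ideals are symmetric.

The ring $\Z[C_\ell]$ consists of the pairs in $\Z\times\Z[\zeta_\ell]$ that agree modulo $1-\zeta_\ell$, and likewise for $\ell'$. Localising at $\ell$ and at $\ell'$, one sees that $\Z[C_m]=\Z[C_\ell]\otimes\Z[C_{\ell'}]$ consists of the tuples $(\alpha_1,\alpha_\ell,\alpha_{\ell'},\alpha_m)$ with $\alpha_d\in\Z[\zeta_d]$ and
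\begin{align*}
\alpha_\ell&\equiv\alpha_1,&\alpha_m&\equiv\alpha_{\ell'}&&\bmod(1-\zeta_\ell),\\
\alpha_{\ell'}&\equiv\alpha_1,&\alpha_m&\equiv\alpha_\ell&&\bmod(1-\zeta_{\ell'}).
\end{align*}
Choose a prime $t\nmid pn$ with $\ell t\equiv1\bmod\ell'$ and $t\equiv2\bmod\ell$. Then $b:=(\ell t,\varpi,1,\pi)$ satisfies these congruences, and
\[
\Theta_{C_m}(b)=\ell t\cdot\ell\cdot1\cdot p^k
\]
is prime to $n/m$. Lemma \ref{lift} provides $u$ prime to $pmt$ with $\ell^2p^ktu\in\cS(C_n)$, and hence also $\ell^2p^{k+1}tu\in\cS(C_n)$.

Finally, $t$ is congruent to $1$ neither modulo $\ell$ nor modulo $\ell'$. For $d\in\{\ell,\ell',m\}$, a prime ideal of $\Z[\zeta_d]$ above $t$ therefore has norm divisible by $t^2$. Together with Lemma \ref{lift}\,(b), this shows that $w=tu$ satisfies the hypothesis of Proposition \ref{missing}. We conclude that $\ell^2p^{k+1}tu\cdot q^n$ belongs to $\cT(q)\setminus\cS(G)$, and the proof of Theorem \ref{thm2} is complete. \qed

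\end{document}
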